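\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Cotorsion modules and cofiltrations]
{Whether cotorsion modules are summands of modules cofiltered by
pure-injectives is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\pB}{{}^\perp B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We show that ZFC does not decide whether every cotorsion module is a direct
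summand of a module cofiltered by pure-injective modules, nor whether the
Eklof--Trlifaj theorem dualizes for pure-injective modules. Both statements
follow from the existence of a proper class of weakly compact cardinals. Both
fail if $V=L$ and there is no Mahlo cardinal.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The theorem of Eklof and Trlifaj \cite{ET1} says two things about a cotorsion
pair generated by a set of modules. The pair is complete, and its left class
consists of the direct summands of modules filtered by the generators and the
ring (see \cite[Theorem 6.11 and Corollary 6.14]{GT}). Eklof and Shelah
\cite{ES} proved that the dual of the first assertion consistently fails for
the pair cogenerated by the group $\mathbb Z$. Trlifaj \cite{T} then analyzed
the dual construction and obtained a weaker form of it in ZFC. For pairs
cogenerated by \emph{pure-injective} modules the obstacle found in \cite{ES}
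disappears, since these pairs are always complete \cite{ET2}. The chief example
is the pair formed by the flat and the cotorsion modules \cite{BBE}. However,
the proof of completeness works with the left class, and it does not tell
whether the right class is built from the cogenerators. Such descriptions are
known in special cases. Xu \cite{X} proved that all cotorsion modules are
pure-injective if pure-injectives are closed under extensions. Positselski
\cite{P} described by cofiltrations the right classes of cotilting pairs, and
of certain pairs lifted along ring homomorphisms, under hypotheses on
resolution dimensions or on products in the left class. To the best of our
knowledge the general question has remained open, even for cotorsion modules.
Here we settle it by showing that the answer depends on set theory.

Modules are right modules over an associative unital ring $R$, unless stated
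otherwise. The symbol $\perp$ refers to the vanishing of $\Ext^1_R$, so
$\pB=\{A\mid\Ext^1_R(A,B)=0\}$. A module $C$ is \emph{cotorsion} if
$\Ext^1_R(F,C)=0$ for all flat $F$. A module is pure-injective if and only if
it is algebraically compact, that is, every finitely solvable system of linear
equations in it is solvable.

A \emph{tower} of length $\sigma$ is an inverse system
$(Z_\alpha)_{\alpha\le\sigma}$ in which the maps $Z_{\alpha+1}\to Z_\alpha$ are
surjective and $Z_\beta=\varprojlim_{\alpha<\beta}Z_\alpha$ for all limit
ordinals $\beta\le\sigma$. All its maps are then surjective. We write
$z|\alpha$ for the image at level $\alpha$ of an element, or of a sequence of
elements, $z$. If $Z_0=0$ and the kernels of the maps $Z_{\alpha+1}\to Z_\alpha$
lie in a class $\CS$, then $Z_\sigma$ is \emph{cofiltered by $\CS$}. For a
module $B$, a \emph{$B$-cofiltered precover} of $M$ is an exact sequence
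\[0\to K\to A\to M\to0\]
with $A\in\pB$ and $K$ cofiltered by direct powers of $B$. The class
$(\pB)^\perp$ is closed under cofiltrations \cite[Proposition 18]{ET1}, so this
is a special $\pB$-precover. It is the dual of the sequence constructed in
\cite{ET1}. We consider two statements about all rings:
\begin{itemize}
\item[(A)] For each pure-injective module $B$, every module has a
$B$-cofiltered precover.
\item[(B)] Every cotorsion module is a direct summand of a module cofiltered by
pure-injective modules.
\end{itemize}
The dual of (B) holds in ZFC, even with length $\omega$: every FP-projective
module is a summand of a module with an $\omega$-filtration by pure-projectives
(see \cite{EFHO}, where this bound is credited to Enochs and
\v{S}\v{t}ov\'{\i}\v{c}ek).

Our result is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $B$ be a pure-injective module. A module $M$ has a $B$-cofiltered
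precover if there is a weakly compact cardinal greater than $|R|+|B|+|M|$, and
also if $\pB$ is closed under countable products.
\item There are a local, left and right perfect ring $R$ of cardinality
$2^{\aleph_0}$ and a countable cotorsion $R$-module $C$ with the following
property. If $C$ is a homomorphic image of a module with a cofiltration of
length $\sigma$ by pure-injectives, then $\sigma$ is uncountable. If moreover
$V=L$, then there is a Mahlo cardinal $\le\sigma$.
\item If there is a proper class of weakly compact cardinals, then {\rm(A)} and
{\rm(B)} hold. If $V=L$ and there is no Mahlo cardinal, then {\rm(B)} fails, and
{\rm(A)} fails for a module $B$ with two elements.
\end{enumerate}
\end{thm}

Thus neither statement is provable in ZFC, if ZFC is consistent. Neither is
refutable, if a proper class of weakly compact cardinals is consistent with ZFC.

\section{The proof}

We begin with the positive part. Fix a pure-injective module $B$. For a
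homomorphism $g$ write $g^*=\Ext^1_R(g,B)$, and call $g$ \emph{null} if $g^*=0$.

\begin{lem}\label{compact}
\begin{enumerate}
\item A map $g:X\to N$ is null if $gp$ is null for all $p:P\to X$ with $P$
finitely presented. In particular, $N\in\pB$ if all maps from finitely
presented modules to $N$ are null.
\item Let $P$ be finitely presented, let $g:P\to N$, and let
$\eta\in\Ext^1_R(P,B)$ lie outside the image of $g^*$. Then $g$ factors through
a map $u:P\to P'$ such that $P'$ is finitely presented and $\eta$ lies outside
the image of $u^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An extension of $X$ by $B$ in the image of $g^*$ splits when pulled back
along any $p$. Hence it is pure, and so it splits.

(2) Write $P=F_0/\Omega_0$ with $F_0$ free of finite rank. Extend $F_0\to N$ to
an epimorphism $F=F_0\oplus F_1\to N$ with $F_1$ free, and let
$\Omega\supseteq\Omega_0$ be its kernel. Represent $\eta$ by
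$\varphi:\Omega_0\to B$. Since maps $F_0\to B$ extend to $F$, the hypothesis
says that $\varphi$ does not extend to $\Omega$. By algebraic compactness, it
does not extend to some finitely generated $\Omega'$ with
$\Omega_0\subseteq\Omega'\subseteq\Omega$. Choose a free summand $F_1'$ of
$F_1$ of finite rank with $\Omega'\subseteq F_0\oplus F_1'$, and take
$P'=(F_0\oplus F_1')/\Omega'$.
\end{proof}

Given $M$, we carry out the dual of the Eklof--Trlifaj construction (compare
\cite{T}) through all ordinals. Put $N_0=M$ and take inverse limits at limit
stages. At successor stages take the extension
\[0\to B^{\Ext^1_R(N_\alpha,B)}\to N_{\alpha+1}\to N_\alpha\to0\]
whose pushout along the $\eta$-th projection is $\eta$, for every $\eta$. The
maps $N_{\alpha+1}\to N_\alpha$ are null, and the kernel of $N_\sigma\to M$ is
cofiltered by powers of $B$. So we need an ordinal $\sigma$ with
$N_\sigma\in\pB$. Recall that a weakly compact cardinal $\kappa$ is strongly
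inaccessible, and that every tree of height $\kappa$ with levels of size
$<\kappa$ has a cofinal branch \cite[Chapter 9]{J}.

\begin{lem}\label{wc}
If $\kappa>|R|+|B|+|M|$ is weakly compact, then $N_\kappa\in\pB$.
\end{lem}

\begin{proof}
By inaccessibility, $|N_\alpha|<\kappa$ for $\alpha<\kappa$. Let $P$ be
finitely presented, $g:P\to N_\kappa$ and $0\ne\eta\in\Ext^1_R(P,B)$. Each
component $g_\alpha:P\to N_\alpha$ is null, so it factors through a map
$u_\alpha$ as in Lemma \ref{compact}(2). Up to isomorphism there are at most
$|R|+\aleph_0$ such maps. Hence a single $u:P\to P'$ serves for cofinally many
$\alpha$, and therefore for all $\alpha$. The sets
$\{h:P'\to N_\alpha\mid hu=g_\alpha\}$ are nonempty, have size $<\kappa$, and
form the levels of a tree. A cofinal branch gives $h:P'\to N_\kappa$ with
$hu=g$, so $\eta$ is not in the image of $g^*$. Thus $g$ is null, and Lemma
\ref{compact}(1) applies.
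\end{proof}

\begin{lem}\label{prod}
If $\pB$ is closed under countable products, then $N_\sigma\in\pB$ for some
ordinal $\sigma$.
\end{lem}

\begin{proof}
Call a module \emph{small} if its cardinality is at most
$\mu=|R|+|B|+\aleph_0$. Call a map from a small module to $N_\alpha$
\emph{stable} if it lifts to $N_\beta$ for all $\beta\ge\alpha$. The maps from
small modules to $N_\alpha$ form a set up to isomorphism. So there is
$\alpha^*>\alpha$ such that those which lift to $N_{\alpha^*}$ are stable.

We claim that a stable map $X\to N_\alpha$ factors through a module in $\pB$.
It lifts to $N_{\alpha^*+1}$, so it has a null lifting $g:X\to N_{\alpha^*}$.
Up to isomorphism there are at most $\mu$ pairs $(p,\eta)$ with $p:P\to X$, $P$
finitely presented and $0\ne\eta\in\Ext^1_R(P,B)$. For each pair, factor $gp$
through a module $P'$ as in Lemma \ref{compact}(2). Let
$X'\subseteq N_{\alpha^*}$ be the sum of the images of $X$ and of all these
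$P'$. Then $X'$ is small, $X\to X'$ is null by Lemma \ref{compact}(1), and
$X'\to N_\alpha$ is stable. Iteration gives a sequence
$X\to X'\to X''\to\cdots$ of null maps over $N_\alpha$. Its direct limit lies in
$\pB$ by Lemma \ref{compact}(1). This proves the claim.

Put $\alpha_0=0$, $\alpha_{n+1}=\alpha_n^*$ and $\sigma=\sup_n\alpha_n$. Let
$g:P\to N_\sigma$ with $P$ finitely presented, and let
$0\ne\eta\in\Ext^1_R(P,B)$. Each component $g_n:P\to N_{\alpha_n}$ is stable,
so it factors through some $A_n\in\pB$. Apply Lemma \ref{compact}(2) to the null
map $P\to\prod_nA_n$. We obtain one map $u:P\to P'$, with $\eta$ outside the
image of $u^*$, for which all the sets
$H_n=\{h:P'\to N_{\alpha_n}\mid hu=g_n\}$ are nonempty. The set $H_n$ is a coset
of $G_n=\Hom_R(\Coker u,N_{\alpha_n})$. For every $m>n$, the image of $G_m$ in
$G_n$ is the group of stable maps. Hence the image of $H_m$ in $H_n$ does not
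depend on $m>n$. These images form a sequence of surjections of nonempty sets,
so $\varprojlim H_n\neq\emptyset$. Thus $g$ factors through $u$, and we finish
as in Lemma \ref{wc}.
\end{proof}

The passage from (A) to (B) is Salce's pullback argument (see \cite{GT}).

\begin{lem}\label{salce}
Let $C\in(\pB)^\perp$ be a submodule of an injective module $W$. If
$0\to K\to A\to W/C\to0$ is a $B$-cofiltered precover, then $C$ is a direct
summand of a module cofiltered by $W$ and powers of $B$. If the cofiltration of
$K$ has length $\sigma$, then this one has length $1+\sigma$.
\end{lem}

\begin{proof}
The pullback $Z=W\times_{W/C}A$ lies in exact sequences $0\to C\to Z\to A\to0$
and $0\to K\to Z\to W\to0$. The first splits, and the second gives the
cofiltration.
\end{proof}

We turn to the counterexample. Let $k=\FF_2$, and let
$C=\bigoplus_{n<\omega}C_n$, where $C_n$ is the $k$-vector space with basis
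$b_{n,0},\dots,b_{n,n}$. Put $b_{n,-1}=0$. For $n<\omega$ and
$\lambda\in k^\omega$ define operators $x_n$ and $r_\lambda$, acting on $C$ from
the right, by
\[b_{n,i}\,x_n=b_{n,i-1}\quad(i\text{ odd}),\qquad
b_{m,i}\,r_\lambda=\lambda(m)\,b_{m,i-1}\quad(m<\omega,\ i\text{ even}),\]
and by zero on all other basis vectors. Until the end of Lemma \ref{bounded},
$R$ is the unital $k$-algebra generated by these operators. Write
$r=r_{(1,1,\dots)}$ and $p_n=x_nrx_n$. We have $r_\lambda r_{\lambda'}=0$ and
\begin{equation}\label{rel}
x_nr_\lambda=\lambda(n)\,x_nr,\qquad r_\lambda x_n=\lambda(n)\,rx_n,\qquad
x_mrx_n=0\quad(m\ne n).
\end{equation}

\begin{lem}\label{ring}
The ring $R$ has cardinality $2^{\aleph_0}$, is local with residue field $k$,
and is left and right perfect. All $R$-modules are cotorsion, and ${}^\perp k$
is the class of projective modules.
\end{lem}

\begin{proof}
The cardinality is clear. Let $J$ be the ideal generated by all $x_n$ and
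$r_\lambda$. Then $R/J=k$ and $C_nJ^{n+1}=0$. Every nonzero monomial of length at
least two involves some $x_n$, so each element of $J^2$ kills almost all $C_n$.
Hence $J$ is left and right T-nilpotent. By Bass' theorem \cite{B}, $R$ is
perfect on both sides. In particular flat modules are projective, so all modules
are cotorsion. If $\Omega$ is the kernel of a projective cover of $N$, then
$\Ext^1_R(N,k)=\Hom_R(\Omega,k)$. This vanishes only if $\Omega=\Omega J$, that
is, only if $\Omega=0$.
\end{proof}

For a $k$-vector space $U$ put $Q(U)=U^\omega/U^{(\omega)}$, and write $[s]$ for
the class of a sequence $s$. Coordinatewise scalar multiplication makes $Q(U)$ a
module over the Boolean ring $\BB=Q(k)$. For a tower
$(Z_\alpha)_{\alpha\le\kappa}$ of vector spaces, with $\kappa$ a limit ordinal,
put
\[Z=Z_\kappa,\qquad \hQ=\varprojlim_{\alpha<\kappa}Q(Z_\alpha).\]
An element of $Q(Z)$ and its images in $\hQ$ and in $Q(Z_\alpha)$ will be denoted
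by the same symbol. The ring $R$ is designed so that the next lemma holds.

\begin{lem}\label{extend}
Let $(Z_\alpha)_{\alpha\le\kappa}$ be a tower of $R$-modules, with $\kappa$ a
limit ordinal. Let $f:Z\to X$ be an $R$-linear map, where each element of $X$ is
killed by almost all $x_n$. Then there is a $\BB$-linear map
$\Phi:\hQ\to Q(X)$ such that $\Phi([s])=[(f(s_n)p_n)_n]$ for all $s\in Z^\omega$.
\end{lem}

\begin{proof}
Let $t\in\hQ$, and choose representatives $t^\alpha\in Z_\alpha^\omega$ of its
components. For $\alpha\le\beta<\kappa$ the sum
\[d_{\alpha\beta}=\sum_n(t_n^\beta|\alpha-t_n^\alpha)\,x_n\in Z_\alpha\]
is finite, and $d_{\alpha\gamma}=d_{\alpha\beta}+d_{\beta\gamma}|\alpha$. We
choose recursively $z^\alpha\in Z_\alpha$ with
\[z^\beta|\alpha=z^\alpha-d_{\alpha\beta}\qquad(\alpha\le\beta<\kappa).\]
At successor stages this is possible by surjectivity. At a limit stage $\beta$
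the family $(z^\alpha-d_{\alpha\beta})_{\alpha<\beta}$ is compatible, so it
defines $z^\beta$. Call any such family $(t^\alpha,z^\alpha)_\alpha$ a
\emph{presentation} of $t$. By \eqref{rel},
$d_{\alpha\beta}rx_n=(t^\beta_n|\alpha-t^\alpha_n)p_n$. So for each $n$ the
elements
\[u_n^\alpha=z^\alpha rx_n+t_n^\alpha p_n\]
are compatible and define $u_n\in Z$. We wish to put $\Phi(t)=[(f(u_n))_n]$.

Let $\lambda\in k^\omega$, and let $(\tilde t^\alpha,\tilde z^\alpha)$ be any
presentation of $t[\lambda]$, with associated elements $\tilde d_{\alpha\beta}$
and $\tilde u_n$. Put
\[w^\alpha=\tilde z^\alpha r-z^\alpha r_\lambda
+\sum_n\bigl(\tilde t_n^\alpha-\lambda(n)t_n^\alpha\bigr)x_nr,\]
where the sum is again finite. By \eqref{rel},
\[w^\beta|\alpha-w^\alpha=-\tilde d_{\alpha\beta}r+d_{\alpha\beta}r_\lambda
+(\tilde d_{\alpha\beta}r-d_{\alpha\beta}r_\lambda)=0.\]
Hence the $w^\alpha$ define $w\in Z$, and \eqref{rel} gives
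$wx_n=\tilde u_n-\lambda(n)u_n$. Since almost all $x_n$ kill $f(w)$, we get
$f(\tilde u_n)=\lambda(n)f(u_n)$ for almost all $n$. The case $\lambda=1$ shows
that $\Phi$ is well defined, and the general case shows that it commutes with
$\BB$. It is additive because presentations can be added. Finally, $[s]$ has the
presentation $(s|\alpha,0)_\alpha$, for which $u_n=s_np_n$.
\end{proof}

The next three lemmas involve only vector spaces and set theory. Call a regular
uncountable cardinal $\kappa$ \emph{exceptional} if there are a tower
$(Z_\alpha)_{\alpha\le\kappa}$ of $k$-vector spaces, a $\BB$-linear map
$\ell:\hQ\to\BB$, and elements $v_\gamma\in Q(Z)$ such that
\begin{equation}\label{exc}
v_\gamma|\gamma=0\quad\text{and}\quad\ell(v_\gamma)=1
\qquad\text{for all }\gamma<\kappa.
\end{equation}
We shall show that exceptional cardinals are Mahlo if $V=L$. This is an analogue
of the theorem of \L o\'s on slender groups (see \cite{EM}).

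Fix a Hausdorff gap \cite[Chapter 29]{J}. This is a pair of strictly increasing
sequences $(a_j)_{j<\omega_1}$ and $(a'_j)_{j<\omega_1}$ in $\BB$, with
$a_ja'_j=0$, such that no $b\in\BB$ satisfies $ba_j=a_j$ and $ba'_j=0$ for all
$j$. The idempotents $e_j=a_j+a_j'$ are strictly increasing, we have
$a_je_i=a_i$ for $i\le j$, and
\begin{equation}\label{gap}
\text{no $b\in\BB$ satisfies $be_j=a_j$ for all $j<\omega_1$.}
\end{equation}
We also put $e_{-1}=a_{-1}=0$ and $e_{\omega_1}=1$.

\begin{lem}\label{omega1}
If $2^{\aleph_0}=\aleph_1$, then $\aleph_1$ is not exceptional.
\end{lem}

\begin{proof}
Assume \eqref{exc} and write $\BB=\{q_j\mid j<\omega_1\}$. We construct
$s_j\in Q(Z)$ for $j<\omega_1$ such that
\[s_je_i=s_ie_i\quad\text{and}\quad s_j|i=s_i|i\qquad(i\le j).\]
Put $s_0=0$. Put $s_{j+1}=s_j+\epsilon\,v_j(e_{j+1}-e_j)$, where
$\epsilon\in k$ is chosen so that $\ell(s_{j+1})e_{j+1}\ne q_je_{j+1}$. For a
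limit $j$, take a cofinal sequence $j_0<j_1<\cdots$ and fix representatives of
all $s_{j_m}$ and $e_{j_m}$. Choose $n_0<n_1<\cdots$ such that the displayed
equations between $s_{j_m}$ and $s_{j_0},\dots,s_{j_m}$ hold in all coordinates
$n\ge n_m$. Let $s_j$ agree with $s_{j_m}$ in the coordinates
$n_m\le n<n_{m+1}$. Then $s_j$ satisfies the equations for every $i=j_m$, hence
for all $i<j$.

Now $t=(s_j|j)_j$ belongs to $\hQ$, and $te_j=s_je_j$ in $\hQ$ for all $j$. Thus
$\ell(t)e_{j+1}\neq q_je_{j+1}$ for every $j$, although $\ell(t)$ is one of the
$q_j$.
\end{proof}

For a closed unbounded set (a \emph{club}) $\Gamma\subseteq\beta$, let
$\acc\Gamma$ be the set of its limit points below $\beta$, and let $\otp\Gamma$
be its order type. We use the following consequences of $V=L$, due to Jensen
(see \cite{Je} and \cite[Section VI.6]{D}).
\begin{itemize}
\item[($\square$)] There are clubs $G_\beta\subseteq\beta$, for all singular
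limit ordinals $\beta$, such that $\otp G_\beta<\beta$, and such that each
$\alpha\in\acc G_\beta$ is singular and satisfies $G_\alpha=G_\beta\cap\alpha$.
\item[($\diamondsuit$)] Let $E$ be a stationary subset of a regular uncountable
cardinal $\kappa$, and let $Y$ be a nonempty set with $|Y|\le\kappa$. There are
functions $h_\delta:\delta\to Y$, for $\delta\in E$, such that every
$h:\kappa\to Y$ extends some $h_\delta$.
\end{itemize}

\begin{lem}\label{square}
Assume $V=L$, and let $\kappa\ge\aleph_2$ be regular and not Mahlo. There are
clubs $\Gamma_\beta\subseteq\beta$, for all limit $\beta<\kappa$, and a set
$S\subseteq\kappa$ of limit ordinals, such that:
\begin{enumerate}
\item if $\alpha\in\acc\Gamma_\beta$, then $\Gamma_\alpha=\Gamma_\beta\cap\alpha$,
and $\alpha\in S$ if and only if $\beta\in S$;
\item $\otp\Gamma_\beta\le\omega_1$ for $\beta\in S$, and
$E=\{\beta\in S\mid\otp\Gamma_\beta=\omega_1\}$ is stationary.
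\end{enumerate}
\end{lem}

\begin{proof}
This is a standard adjustment of ($\square$). Choose a club $D\subseteq\kappa$
of singular limit ordinals. For $\beta\in\acc D$, let
$\Gamma'_\beta=G_\beta\cap D$ if this set is cofinal in $\beta$. If it is not,
then $\beta$ has cofinality $\omega$, and we let $\Gamma_\beta'$ be a cofinal set
of type $\omega$. For the remaining limit ordinals $\beta$, let $\Gamma'_\beta$
be the open interval $(\sup(D\cap\beta),\beta)$. Then
$\Gamma'_\alpha=\Gamma'_\beta\cap\alpha$ for $\alpha\in\acc\Gamma'_\beta$, and
$\otp\Gamma'_\beta<\beta$ for $\beta\in\acc D$. By Fodor's lemma, there is an
ordinal $\xi$ of cofinality $\omega_1$ such that $\otp\Gamma'_\beta=\xi$ for
stationarily many $\beta$. Fix a club $c\subseteq\xi$ of type $\omega_1$.

Let $\pi:\zeta\to\Gamma'_\beta$ be the increasing enumeration. If $c\cap\zeta$
is cofinal in $\zeta$, put $\beta$ into $S$ and let
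$\Gamma_\beta=\pi[c\cap\zeta]$. Otherwise let $\Gamma_\beta$ be the image under
$\pi$ of the open interval $(\sup(c\cap\zeta),\zeta)$. An element of
$\acc\Gamma_\beta$ has the form $\alpha=\pi(\zeta')$, where $\zeta'<\zeta$ is a
limit point of the chosen set of indices, and $\Gamma'_\alpha=\pi[\zeta']$. This
gives (1). Finally $E=\{\beta\mid\otp\Gamma'_\beta=\xi\}$, which gives (2).
\end{proof}

\begin{lem}\label{los}
If $V=L$, then every exceptional cardinal is Mahlo.
\end{lem}

\begin{proof}
Suppose that \eqref{exc} holds and that $\kappa$ is not Mahlo. By Lemma
\ref{omega1}, $\kappa\ge\aleph_2$. Take $\Gamma_\beta$, $S$ and $E$ from Lemma
\ref{square}. For $\alpha,\beta\in S$ write $\alpha\prec\beta$ if
$\alpha\in\acc\Gamma_\beta$. This makes $S$ a tree. The height $\hgt\beta$ of a
node is at most $\omega_1$, with equality exactly on $E$. A node of limit height
is the supremum of its predecessors. We shall attach to this tree a system of
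linear equations, show that it has no solution in $\hQ$, and then solve it.

\smallskip
\emph{Step 1: the equations.} We diagonalize as in Shelah's solution of the
Whitehead problem in $L$ (see \cite{EM}). Take $h_\delta:\delta\to\BB$, for
$\delta\in E$, from ($\diamondsuit$). Put $\theta_\delta=1$ if $\delta\in E$ and
some $b\in\BB$ satisfies $be_{\hgt\alpha}=h_\delta(\alpha)$ for all
$\alpha\prec\delta$. For all other $\delta\in S$ put $\theta_\delta=0$. By
\eqref{gap}, for $\delta\in E$ there is no $b\in\BB$ with
\[be_{\hgt\alpha}=h_\delta(\alpha)+\theta_\delta a_{\hgt\alpha}
\qquad\text{for all }\alpha\prec\delta.\]
Consider the following system in the unknowns $y_\beta$, for $\beta\in S$:
\begin{equation}\label{sys}
y_\beta e_{\hgt\beta}=y_\beta,\qquad
y_\beta e_{\hgt\alpha}=y_\alpha+\theta_\beta v_\beta a_{\hgt\alpha}
\quad(\alpha\prec\beta).
\end{equation}
It has no solution in $\hQ$. Indeed, given a solution, there is $\delta\in E$
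with $h_\delta(\alpha)=\ell(y_\alpha)$ for all $\alpha\in S\cap\delta$. Then
$b=\ell(y_\delta)$ contradicts the above, since $\ell(v_\delta)=1$.

\smallskip
\emph{Step 2: partitions.} A \emph{segment} is a set
$I=\{\tau\mid\alpha\preceq\tau\preceq\beta\}$, where $\alpha\preceq\beta$ and
$\hgt\alpha=i+1$ for some $i\ge-1$. Put $\varepsilon_I=e_{\hgt\beta}-e_i$. For
$\beta\in S$ we have the segment $I_\beta=\{\tau\mid\tau\preceq\beta\}$.

For $\gamma\le\beta<\kappa$, the set $S\cap(\gamma,\beta]$ is a disjoint union of
segments. We prove this by induction on $\beta$; only a limit $\beta>\gamma$
needs attention. The interval $(\gamma,\beta]$ is the disjoint union of the
intervals $(\delta,\delta']$ between consecutive points of
$\{\gamma\}\cup(\Gamma_\beta\setminus\gamma)$, and of the set
\[Y=\{\tau\in\acc\Gamma_\beta\mid\tau>\gamma\}\cup\{\beta\}.\]
The induction hypothesis applies to each $(\delta,\delta']$. If $\beta\notin S$,
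then $Y\cap S=\emptyset$. If $\beta\in S$, then $Y$ is a segment, because its
least element has all its predecessors $\le\gamma$ and so is not of limit height.

\smallskip
\emph{Step 3: parameters.} Let $S'\subseteq S$ be closed under predecessors, and
let $\CP$ be a partition of $S'$ into segments. Let $U$ be a $\BB$-module with a
map from $Q(Z)$, so that the $v_\beta$ make sense in $U$. The \emph{parameters}
of a solution $(y_\beta)_{\beta\in S'}$ of \eqref{sys} in $U$ are the elements
$y_I=y_{\max I}\,\varepsilon_I$, for $I\in\CP$. We claim that every family in
$\prod_{I\in\CP}U\varepsilon_I$ is the family of parameters of exactly one
solution.

We use recursion on the height of $\min I$. Let $I$ have ends
$\alpha\preceq\beta$, with $\hgt\alpha=i+1$. Let $y^-$ be the value already
assigned to the immediate predecessor of $\alpha$, or $0$ if $i=-1$. The
equations force
\[y_\beta=y_I+y^-+\theta_\beta v_\beta a_i,\qquad
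y_\tau=y_\beta e_{\hgt\tau}-\theta_\beta v_\beta a_{\hgt\tau}
\quad(\tau\in I\setminus\{\beta\}).\]
These values have the parameter $y_I$ and satisfy the equations whose upper node
is in $I$. This follows because $a_je_{j'}=a_{j'}$ for $j'\le j$, and because
$\theta_\tau=0$ whenever $\tau$ is not a maximal node.

\smallskip
\emph{Step 4: the solution.} Put $S_\beta=S\cap[0,\beta]$. By recursion on
$\beta<\kappa$ we construct solutions $y^\beta=(y^\beta_\tau)_{\tau\in S_\beta}$
of \eqref{sys} in $Q(Z_\beta)$ such that
\begin{equation}\label{compat}
y^\beta_\tau|\gamma=y^\gamma_\tau\qquad(\gamma\le\beta,\ \tau\in S_\gamma).
\end{equation}
Together they give a solution in $\hQ$, contradicting Step 1.

The modules $Q(Z_\beta)$ need not form a tower, but the modules $Z_\beta^\omega$
do. For limit $\beta$ we therefore also choose a partition $\CP_\beta$ of
$S_\beta$ into segments, with $I_\beta\in\CP_\beta$ if $\beta\in S$, and
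sequences $z^\beta_I\in Z_\beta^\omega$ with
\begin{equation}\label{wit}
y^\beta_I=[z^\beta_I]\,\varepsilon_I\qquad(I\in\CP_\beta).
\end{equation}
Write $\CP^\circ_\beta=\CP_\beta\setminus\{I_\beta\}$ if $\beta\in S$, and
$\CP^\circ_\beta=\CP_\beta$ otherwise. For all $\alpha\in\acc\Gamma_\beta$ we
require:
\begin{itemize}
\item[(i)] $\CP^\circ_\alpha\subseteq\CP^\circ_\beta$, and
$z^\beta_I|\alpha=z^\alpha_I$ for $I\in\CP^\circ_\alpha$;
\item[(ii)] if $\beta\in S$, then $z^\beta_{I_\beta}|\alpha=z^\alpha_{I_\alpha}$.
\end{itemize}
By Step 3, $\CP_\beta$ and the $z_I^\beta$ determine $y^\beta$ through
\eqref{wit}. Since $v_\beta|\beta=0$, this solution satisfies
\begin{equation}\label{branch}
y^\beta_\alpha=[z^\beta_{I_\beta}]\,e_{\hgt\alpha}\qquad(\alpha\preceq\beta\in S).
\end{equation}

We start with $S_0=\emptyset$. At a successor stage $S_{\beta+1}=S_\beta$. We
partition this set by Step 2 and lift the parameters of $y^\beta$ along the
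surjections $Q(Z_{\beta+1})\varepsilon_I\to Q(Z_\beta)\varepsilon_I$. Step 3
gives $y^{\beta+1}$.

Let $\beta$ be a limit ordinal in which $\acc\Gamma_\beta$ is cofinal. By Lemma
\ref{square}(1), conditions (i) and (ii) hold between any two members of
$\acc\Gamma_\beta$. Let $\CP^\circ_\beta$ be the union of the $\CP^\circ_\alpha$
for $\alpha\in\acc\Gamma_\beta$, and add $I_\beta$ if $\beta\in S$. This is a
partition of $S_\beta$. As $Z^\omega_\beta=\varprojlim Z_\alpha^\omega$, there
are unique $z^\beta_I$ satisfying (i) and (ii). For $\alpha\in\acc\Gamma_\beta$,
the solution $(y^\beta_\tau|\alpha)_{\tau\in S_\alpha}$ has the same
$\CP_\alpha$-parameters as $y^\alpha$, by (i), (ii) and \eqref{branch}. So it
equals $y^\alpha$, and \eqref{compat} follows.

Finally, let $\beta$ be a limit ordinal in which $\acc\Gamma_\beta$ is bounded.
Let $\alpha$ be its largest element. If it is empty, put $\alpha=0$ and
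$\CP_0=\emptyset$. Now $\beta$ has cofinality $\omega$, so we may choose a
cofinal sequence $\alpha=\gamma_0<\gamma_1<\cdots$. Applying Step 2 to the
intervals $(\gamma_m,\gamma_{m+1}]$, we extend $\CP_\alpha$ to a partition $\CP$
of $S\cap\beta$. For each $I\in\CP$ there is $z_I\in Z_\beta^\omega$ such that
\[[z_I|\gamma_m]\,\varepsilon_I=y^{\gamma_m}_I\quad(\gamma_m\ge\max I),
\qquad\text{and}\quad z_I|\alpha=z^\alpha_I\ \text{ if }I\in\CP_\alpha.\]
To see this, construct $z_I|\gamma_m$ by induction on $m$. Given $z_I|\gamma_m$,
lift it to some $z'\in Z^\omega_{\gamma_{m+1}}$. The element
$y_I^{\gamma_{m+1}}-[z']\varepsilon_I$ is fixed by $\varepsilon_I$ and vanishes in
$Q(Z_{\gamma_m})$. So it has a representative $w$ with $w|\gamma_m=0$, and we
take $z_I|\gamma_{m+1}=z'+w$.

If $\beta\notin S$, put $\CP_\beta=\CP$. If $\beta\in S$ and $\alpha>0$, obtain
$\CP_\beta$ from $\CP$ by replacing $I_\alpha$ with
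$I_\beta=I_\alpha\cup\{\beta\}$, and put $z^\beta_{I_\beta}=z_{I_\alpha}$. If
$\beta\in S$ and $\alpha=0$, add $I_\beta=\{\beta\}$ to $\CP$ and put
$z^\beta_{I_\beta}=0$. For all other segments put $z^\beta_I=z_I$. Conditions (i)
and (ii) hold for the largest element of $\acc\Gamma_\beta$, if there is one,
and hence for all its elements. By \eqref{wit} and \eqref{branch}, the
restriction of $y^\beta$ to $S\cap\beta$ has the $\CP$-parameters
$[z_I]\varepsilon_I$. Its image in $U=\varprojlim_{\gamma<\beta}Q(Z_\gamma)$
therefore has the same parameters as the solution in $U$ defined by the
$y^\gamma$, $\gamma<\beta$. By Step 3 the two solutions agree, which is
\eqref{compat}.
\end{proof}

Let $C^{<d}$ be the submodule of $C$ spanned by the $b_{n,i}$ with $i<d$. Call a
submodule of $C$ \emph{bounded} if it lies in $C^{<d}$ for some $d<\omega$. The
last lemma is modelled on Chase's lemma \cite{C} about maps from products to
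direct sums.

\begin{lem}\label{bounded}
Let $Z$ have a cofiltration of length $\sigma$ by pure-injective $R$-modules.
Assume that $\sigma$ is countable, or that $V=L$ and there is no Mahlo cardinal
$\le\sigma$. Then every homomorphism $f:Z\to C$ has bounded image.
\end{lem}

\begin{proof}
Let $K_\gamma$ be the kernel of $Z\to Z_\gamma$, so $K_0=Z$ and $K_\sigma=0$. Let
$\alpha$ be least such that $f(K_\alpha)$ is bounded, say
$f(K_\alpha)\subseteq C^{<d}$. Suppose that $\alpha>0$, and let $\gamma<\alpha$.
Then $f(K_\gamma)$ contains elements with a nonzero coefficient at some $b_{n,i}$
with $i$, and hence $n$, arbitrarily large. Multiplying by $r$ if necessary, we
can take $i$ odd, and then $b_{n,i}p_n=b_{n,i-3}$. Thus
$f(K_\gamma)p_n\not\subseteq C^{<d}$ for infinitely many $n$.

Replace $Z$ by $Z_\alpha$, the $K_\gamma$ by their images, and $f$ by the induced
map to $X=C/C^{<d}$. Each element of $X$ is killed by almost all $x_n$. The sets
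\[D_\gamma=\{n\mid f(K_\gamma)p_n\ne0\}\qquad(\gamma<\alpha)\]
are infinite and decreasing.

Suppose that $\alpha=\gamma+1$, so that $K_\gamma$ is pure-injective. For
$n\in D_\gamma$ choose $s_n\in K_\gamma$ with $f(s_n)p_n\neq0$. By \eqref{rel},
any finitely many of the equations $wx_n=s_np_n$ are solved by the corresponding
sum $w=\sum s_nx_nr$. So all of them have a common solution $w\in K_\gamma$. Then
$f(w)x_n\ne0$ for all $n\in D_\gamma$, a contradiction.

Hence $\alpha$ is a limit ordinal. Passing to a closed cofinal subset, we may
assume that $\alpha$ is a regular cardinal $\kappa$. Let $\Phi$ be the map of
Lemma \ref{extend}.

Suppose that $\kappa=\omega$. Choose $n_0<n_1<\cdots$ and $s_{n_m}\in K_m$ with
$f(s_{n_m})p_{n_m}\ne0$, and put $s_n=0$ for all other $n$. Then $[s]=0$ in
$\hQ$, but $\Phi([s])\neq0$, a contradiction.

Hence $\kappa$ is uncountable, and the sets $D_\gamma$ are eventually equal to
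one infinite set $D$. For $n\in D$ the spaces $f(K_\gamma)p_n$ are finite,
nonzero and decreasing, so they share an element $c_n\ne0$. Choose $k$-linear
maps $\varphi_n:X\to k$ with $\varphi_n(c_n)=1$, and elements
$v_{\gamma,n}\in K_\gamma$ with $f(v_{\gamma,n})p_n=c_n$. Restrict $\Phi$ to the
summand of $\hQ$ given by the characteristic function of $D$, compose with
$(\varphi_n)_{n\in D}$, and identify $D$ with $\omega$. We obtain a $\BB$-linear
map $\ell:\hQ\to\BB$ which satisfies \eqref{exc} with
$v_\gamma=[(v_{\gamma,n})_n]$. So $\kappa\le\sigma$ is exceptional. This
contradicts the hypothesis, by Lemma \ref{los}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemmas \ref{wc} and \ref{prod}. Part (2) follows from
Lemmas \ref{ring} and \ref{bounded}, since $C$ is not bounded.

For (3), a proper class of weakly compact cardinals gives (A) by (1). Over any
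ring $R$, let $B_0$ be the product of the modules
$\Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$, where $Y$ runs over representatives of
the finitely presented left modules. Then $B_0$ is pure-injective, and
$\Ext^1_R(-,B_0)$ is the product of the character duals of the functors
$\Tor_1^R(-,Y)$. So ${}^\perp B_0$ is the class of flat modules, and (A) implies
(B) by Lemma \ref{salce}.

If $V=L$ and there is no Mahlo cardinal, then (B) fails by (2). Over the ring in
(2), the finite module $k$ is pure-injective, and $C\in({}^\perp k)^\perp$ by
Lemma \ref{ring}. If $W$ is an injective hull of $C$, then Lemma \ref{salce}
shows that $W/C$ has no $k$-cofiltered precover.
\end{proof}

\begin{rem}
The module $C$ is a homomorphic image of $R^{(\omega)}$, so the failure of (B)
occurs already for a flat cotorsion module. In $L$, the module $C$ is a summand
of a module cofiltered by pure-injectives if there is a weakly compact cardinal,
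and only if there is a Mahlo cardinal. We have not determined the exact
threshold between these two hypotheses. We also do not know whether (B)
restricted to countable rings is provable in ZFC.
\end{rem}

We conclude with the descriptions that hold in ZFC. By Theorem \ref{main}(2),
coherence cannot be dropped from the second one.

\begin{cor}
Let $R$ be a ring.
\begin{enumerate}
\item If $B$ is pure-injective and $\pB$ is closed under countable products, then
$(\pB)^\perp$ consists of the direct summands of modules cofiltered by injective
modules and powers of $B$.
\item If $R$ is left coherent, then a module is cotorsion if and only if it is a
direct summand of a module with a cofiltration of length $\omega$ by
pure-injectives.
\end{enumerate}
\end{cor}

\begin{proof}
Right $\Ext^1$-orthogonal classes are closed under cofiltrations and summands.
This gives one inclusion in each part, and the rest of (1) follows from Lemmas
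\ref{prod} and \ref{salce}.

For (2) take $B=B_0$. Let $g:P\to N$ be null, with $P$ finitely presented. Then
$\Tor_1^R(g,Y)=0$ for all finitely presented left modules $Y$. So the pullback
along $g$ of an exact sequence $0\to\Omega\to F\to N\to0$, with $F$ free, is pure
and hence split. Thus $g$ factors through $F$. It follows that a map from a
finitely presented module to $N_n$ which lifts to $N_{n+1}$ factors through a
free module, and so is stable. Products of flat modules are flat by coherence
\cite{C}. The last paragraph of the proof of Lemma \ref{prod} uses stability
only for finitely presented modules, so it applies with $\alpha_n=n$. Therefore
$N_\omega$ is flat, and Lemma \ref{salce} gives a cofiltration of length
$1+\omega=\omega$.
\end{proof}

\end{document}
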